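\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\setR}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Deterministic Partial Coloring via Orthogonal Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The partial coloring theorem of Lovett and Meka is a basic tool in discrepancy theory. Levy, Ramadas and Rothvoss made it deterministic, using a walk whose short steps are chosen from the eigenvectors of a weighted covariance matrix.

We give a simpler proof of their theorem. Our walk takes at most $2n$ steps, each in an \emph{arbitrary} direction orthogonal to the tight constraints, to the current point and to the recent directions. Only the sign of a step is chosen with care. Bessel's inequality replaces both the spectral argument and the second-order analysis of short steps.

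The proof also improves the constants and the running time. In particular, it colors $n$ sets over $n$ elements with discrepancy $O(\sqrt n)$ in deterministic time $O(n^3)$.
\end{abstract}

\section{Introduction}

Let $S_1,\ldots,S_m$ be subsets of $[n]=\{1,\ldots,n\}$. The \emph{discrepancy} of a coloring $x\in\{-1,1\}^n$ is $\max_i|\sum_{j\in S_i}x_j|$. For $m\ge n$, Spencer~\cite{Spe85} proved that some coloring has discrepancy $O(\sqrt{n\log(2m/n)})$. He used Beck's \emph{partial coloring method}~\cite{Bec81}, in which one colors a constant fraction of the elements at small cost and then repeats on the rest. The partial colorings came from the pigeonhole principle, and it took until the work of Bansal~\cite{Ban10} for an efficient algorithm to appear.

Lovett and Meka~\cite{LM15} put the method into the geometric form that is commonly used today. Given unit vectors $v_i$, thresholds $\lambda_i$ and a point $x^{(0)}\in[-1,1]^n$, one seeks a point $x$ of the cube that has half of its coordinates in $\{-1,1\}$ and has moved by at most $\lambda_i$ in each direction $v_i$. They showed that a random walk finds such a point, up to a small tolerance, whenever $\sum_i\exp(-\lambda_i^2/16)\le n/16$.

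Levy, Ramadas and Rothvoss~\cite{LRR17} removed the randomness by assigning an exponential weight to each constraint and keeping the total weight from growing. The first-order effect of a step on this total is easy to cancel. The second-order effect is the difficulty. To control it, they take short steps and, in every iteration, avoid the top eigenvectors of a matrix that depends on the current weights.

Our observation is that the second-order terms need not be controlled one step at a time. What matters for constraint $i$ is the sum of $\ip{v_i}{z}^2$ over all directions $z$ of the walk. If these directions are orthonormal, then this sum is at most $1$ by Bessel's inequality, for all $i$ at once and regardless of the weights. There is not enough room in $\setR^n$ to keep all directions orthogonal, but eight orthonormal families suffice.

\subsection{Related work}

Most ingredients of our algorithm are known. Moving inside the subspace left free by the critical constraints goes back to Beck and Fiala~\cite{BF81}. The polytope that we use, and the plan of showing that few of its discrepancy constraints ever become tight, are due to Lovett and Meka~\cite{LM15}. Our sign rule is a version of Spencer's hyperbolic cosine algorithm~\cite{Spe77}, or of Raghavan's pessimistic estimators~\cite{Rag88}. The closest work is~\cite{LRR17}. From it we take the use of exponential weights with rates proportional to $\lambda_i$, and the idea of counting iterations by walking orthogonally to the current point.

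Bansal and Spencer~\cite{BS13} derandomized Bansal's algorithm, which relies on semidefinite programming. Bansal, Laddha and Vempala~\cite{BLV22} and Pesenti and Vladu~\cite{PV23} obtained Spencer's bound in a single phase, using barrier functions and regularization, respectively. Like~\cite{LRR17}, these two walks take short steps, expand a potential to second order, and search for a direction in which the quadratic term is small. Reis and Song~\cite{RS26} recently gave an existence proof of Spencer's bound by examining second derivatives at the minimizer of a potential. In such arguments one often averages over an orthonormal basis at a \emph{single point} to find one good direction. The new ingredient here, to our knowledge, is to make the \emph{successive directions} orthonormal, so that no search is needed.

In 2026, Guo, Fang and Lu~\cite{GFL26} proved the Koml\'os conjecture, which implies Spencer's theorem for $m=n$, and Karingula and Lovett~\cite{KL26} gave an elementary proof. That result concerns matrices with bounded column norms, whereas the theorem considered here allows an individual threshold for each row. With randomization, Spencer's bound can be attained in nearly input-sparsity time~\cite{JSS23}. For further background, see the monograph of Bansal and Nikolov~\cite{BN26}.

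\subsection{Our contribution}

We give a short, self-contained proof of the following.

\begin{theorem}\label{thm:main}
Suppose that $v_1,\ldots,v_m\in\setR^n$ have Euclidean norm at most $1$, and that $\lambda_1,\ldots,\lambda_m\ge0$ satisfy $\sum_{i=1}^m\exp(-\lambda_i^2/16)\le\frac n8$. Given any $x^{(0)}\in[-1,1]^n$, one can deterministically find, in time $O(n^2(m+n))$, a point $x\in[-1,1]^n$ such that
\[
\ip{v_i}{x-x^{(0)}}\le\lambda_i\quad\text{for all }i\in[m]
\qquad\text{and}\qquad
|\{j: x_j=\pm1\}|\ge\frac n2 .
\]
\end{theorem}

As in~\cite{LRR17}, time is the number of operations on real numbers, including exponentials and square roots.

The main theorem of~\cite{LRR17} is this statement for unit vectors, with $\frac n{32}$ in place of $\frac n8$, with $8\lambda_i$ in place of $\lambda_i$ in the conclusion, and with running time $O(\min\{n^4m,\,n^3m\lambda_1^2\})$, where $\lambda_1$ is the largest threshold.\footnote{In that bound $\lambda_1$ must be read as $\max\{1,\lambda_1\}$. The bound would otherwise vanish at $\lambda_1=0$, and the iteration count in~\cite{LRR17} uses that the step size $1/\lambda_1$ is at most $1$.} Since $n^2(m+n)\le2n^3m$, Theorem~\ref{thm:main} implies it and improves it in all three respects. Applied to the vectors $\pm v_i$, Theorem~\ref{thm:main} also gives the two-sided theorem of Lovett and Meka with their original constants.

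The proof uses only a dimension count, Bessel's inequality, concavity of the logarithm, and the bound $\cosh a\le e^{a^2/2}$. Compared with~\cite{LRR17}, it needs no eigenvectors or trace estimate, no Taylor approximation of the potential, no step size to tune, and no tracking of the heaviest constraints.

Iterating the theorem in the usual way gives Spencer's bound.

\begin{corollary}\label{cor:spencer}
For any $m\ge n$ subsets of $[n]$, a coloring of discrepancy $O(\sqrt{n\log(2m/n)})$ can be computed deterministically in time $O(n^2m)$.
\end{corollary}

For $m=n$ this is $O(n^3)$, against $O(n^4)$ in~\cite{LRR17}. We do not revisit the further results of that paper on block diagonal matrices and on matrices with bounded columns.

\section{The partial coloring algorithm}

We now prove Theorem~\ref{thm:main}. If $n\le2$, the hypothesis forces every $\lambda_i$ to exceed $4$. This is more than the diameter of the cube, so any vertex of the cube will do. Assume from now on that $n\ge3$.

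The algorithm starts at $x^{(0)}$ and walks inside the polytope
\[
P:=\big\{x\in[-1,1]^n:\ \ip{v_i}{x-x^{(0)}}\le\lambda_i\ \text{ for all }i\in[m]\big\}.
\]
It is defined by \emph{cube constraints}, with normals $\pm e_j$, and \emph{discrepancy constraints}, with normals $v_i$. A constraint is \emph{tight} at a point if it holds there with equality. We group the iterations into consecutive \emph{blocks} of $\lceil n/4\rceil$ iterations each.

\begin{enumerate}
\item[(1)] Initialize $w_i^{(0)}:=\exp(-\lambda_i^2/16)$ for $i\in[m]$.
\item[(2)] FOR $t=0,1,2,\ldots$ DO
 \begin{enumerate}
 \item[(3)] If at least $\frac n2$ coordinates of $x^{(t)}$ equal $\pm1$, output $x^{(t)}$ and stop.
 \item[(4)] Pick any unit vector $z^{(t)}$ in the subspace $U^{(t)}$ of vectors orthogonal to
  \begin{itemize}
  \item the normals of all constraints of $P$ that are tight at $x^{(t)}$,
  \item the point $x^{(t)}$, and
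  \item the earlier directions $z^{(s)}$ of the current block.
  \end{itemize}
 \item[(5)] Put $a_i^{(t)}:=\frac{\lambda_i}{8}\ip{v_i}{z^{(t)}}$. If $\sum_i w_i^{(t)}\tanh a_i^{(t)}>0$, negate $z^{(t)}$, and with it all $a_i^{(t)}$.
 \item[(6)] Move to $x^{(t+1)}:=x^{(t)}+\alpha^{(t)}z^{(t)}$, using the largest $\alpha^{(t)}\in[0,1]$ for which this point is in $P$.
 \item[(7)] Put $w_i^{(t+1)}:=w_i^{(t)}\cdot\big(1+\alpha^{(t)}\tanh a_i^{(t)}\big)$ for $i\in[m]$.
 \end{enumerate}
\end{enumerate}

The walk never leaves $P$, so any output is correct. We have to show that the walk is short and that it never gets stuck in step~(4). Lemmas~\ref{lem:iterations} and~\ref{lem:tight} concern only the iterations that have been completed, and do not assume that the next one is possible.

\subsection{Counting the iterations}

\begin{lemma}\label{lem:iterations}
The algorithm completes at most $2n$ iterations.
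\end{lemma}
\begin{proof}
Since $z^{(t)}\perp x^{(t)}$, we have $\|x^{(t+1)}\|_2^2=\|x^{(t)}\|_2^2+(\alpha^{(t)})^2$. The squared norm is at most $n$ on the cube, so at most $n$ iterations have $\alpha^{(t)}=1$.

By step~(4), tight constraints stay tight. If $\alpha^{(t)}<1$, then the move was stopped by a newly tight constraint whose normal is not orthogonal to $z^{(t)}$. This normal lies outside the span of the previously tight normals, so the dimension of that span grows. This also happens at most $n$ times.
\end{proof}

The completed iterations therefore lie in at most $8$ blocks. The directions within a block are orthonormal, so Bessel's inequality, applied to each block, gives
\begin{equation}\label{eq:bessel}
\sum_{s<t}\ip{v_i}{z^{(s)}}^2\le8\|v_i\|_2^2\le 8
\end{equation}
for every $i\in[m]$ and every point $x^{(t)}$ that the walk reaches.

\subsection{The potential function}

Our potential is the total weight $\Phi^{(t)}:=\sum_{i=1}^m w_i^{(t)}$. Its only purpose is to count tight constraints.

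\begin{lemma}\label{lem:tight}
At most $\frac n8$ discrepancy constraints are tight at any point $x^{(t)}$ of the walk.
\end{lemma}
\begin{proof}
All weights are positive, as $|\tanh a|<1$. Because $\tanh$ is odd, step~(5) ensures that
\[
\Phi^{(s+1)}-\Phi^{(s)}=\alpha^{(s)}\sum_{i=1}^m w_i^{(s)}\tanh a_i^{(s)}\le0 .
\]
Hence $\Phi^{(t)}\le\Phi^{(0)}\le\frac n8$, and it suffices to show that each tight discrepancy constraint has weight at least $1$.

For $a\in\setR$ and $\alpha\in[0,1]$, concavity of the logarithm and $\cosh a\le e^{a^2/2}$ give
\[
\log(1+\alpha\tanh a)\ \ge\ \alpha\log(1+\tanh a)\ =\ \alpha\log\frac{e^a}{\cosh a}\ \ge\ \alpha a-\frac{a^2}{2}.
\]
Suppose that constraint $i$ is tight at $x^{(t)}$. Summing this inequality over the iterations $s<t$, and using $\sum_{s<t}\alpha^{(s)}z^{(s)}=x^{(t)}-x^{(0)}$, we obtain
\[
\log w_i^{(t)}\ \ge\ -\frac{\lambda_i^2}{16}
+\frac{\lambda_i}{8}\underbrace{\ip{v_i}{x^{(t)}-x^{(0)}}}_{=\lambda_i}
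-\frac{\lambda_i^2}{128}\underbrace{\sum_{s<t}\ip{v_i}{z^{(s)}}^2}_{\le8\text{ by }\eqref{eq:bessel}}
\ \ge\ 0. \qedhere
\]
\end{proof}

\subsection{Finding a direction in the subspace \texorpdfstring{$U^{(t)}$}{U(t)}}

\begin{lemma}\label{lem:subspace}
Whenever step~(4) is reached, it lists fewer than $n$ vectors. In particular, $U^{(t)}\ne\{0\}$.
\end{lemma}
\begin{proof}
The algorithm did not stop in step~(3), so at most $\frac{n-1}2$ cube constraints are tight. By Lemma~\ref{lem:tight}, at most $\frac n8$ discrepancy constraints are tight. The point $x^{(t)}$ and the earlier directions of the block are at most $\lceil n/4\rceil\le\frac{n+3}4$ further vectors. As $n\ge3$, the total is at most
\[
\frac{n-1}{2}+\frac n8+\frac{n+3}{4}=\frac{7n+2}{8}<n. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:subspace} the algorithm never gets stuck. By Lemma~\ref{lem:iterations} it therefore stops in step~(3) after at most $2n$ iterations, at a point of $P$ with at least $\frac n2$ coordinates equal to $\pm1$.

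It remains to bound the running time. Finding the tight constraints and performing steps (3), (5), (6) and (7) takes time $O(nm)$ per iteration, hence $O(n^2m)$ overall.

For step~(4) we maintain the orthogonal projection $\Pi$ onto $U^{(t)}$, starting again from the identity in each block. Any nonzero column of $\Pi$, once normalized, can serve as $z^{(t)}$. To impose orthogonality to one more vector $b$, compute $p:=\Pi b$ and, if $p\neq0$, subtract $pp^T/\|p\|_2^2$ from $\Pi$. This takes time $O(n^2)$. Within a block, $U^{(t+1)}$ arises from $U^{(t)}$ by imposing orthogonality to $z^{(t)}$ and to the newly tight normals. Orthogonality to $x^{(t+1)}=x^{(t)}+\alpha^{(t)}z^{(t)}$ is then automatic. By Lemma~\ref{lem:subspace}, each of the at most $8$ blocks thus needs fewer than $n$ updates, for a total time of $O(n^3)$.
\end{proof}

\subsection{Application to set coloring}

The passage from partial to full colorings is standard~\cite{Spe85,LM15,LRR17}. We include it to verify the running time.

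\begin{proof}[Proof of Corollary~\ref{cor:spencer}]
Start with $x=0$ and proceed in phases $s=0,1,2,\ldots$, as long as the set $J:=\{j:|x_j|<1\}$ is nonempty. In each phase, put $r:=|J|$ and update the coordinates in $J$ by applying Theorem~\ref{thm:main} in $\setR^J$ to the $2m$ vectors $\pm\mathbf 1_{S_i\cap J}/\sqrt r$, all with threshold $\lambda:=4\sqrt{\log(16m/r)}$. The hypothesis holds because $2m\exp(-\lambda^2/16)=r/8$.

The phase takes time $O(r^2m)$, at least halves $|J|$, and changes each sum $\sum_{j\in S_i}x_j$ by at most $4\sqrt{r\log(16m/r)}$. The last expression is increasing in $r$ on $(0,m]$, and $r\le2^{-s}n$ in phase $s$. So the final vector $x\in\{-1,1\}^n$ has discrepancy at most
\[
\sum_{s\ge0}4\sqrt{2^{-s}n\log\Big(\frac{16m}{2^{-s}n}\Big)}=O\Big(\sqrt{n\log\Big(\frac{2m}{n}\Big)}\Big),
\]
and the total time is $\sum_{s\ge0}O(4^{-s}n^2m)=O(n^2m)$.
\end{proof}

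\begin{thebibliography}{LRR17}

\bibitem[Ban10]{Ban10}
N.~Bansal. Constructive algorithms for discrepancy minimization. In \emph{FOCS}, pages 3--10, 2010.

\bibitem[Bec81]{Bec81}
J.~Beck. Roth's estimate of the discrepancy of integer sequences is nearly sharp. \emph{Combinatorica}, 1(4):319--325, 1981.

\bibitem[BF81]{BF81}
J.~Beck and T.~Fiala. ``Integer-making'' theorems. \emph{Discrete Appl. Math.}, 3(1):1--8, 1981.

\bibitem[BLV22]{BLV22}
N.~Bansal, A.~Laddha, and S.~Vempala. A unified approach to discrepancy minimization. arXiv:2205.01023, 2022.

\bibitem[BN26]{BN26}
N.~Bansal and A.~Nikolov. Discrepancy theory: an algorithmic and geometric perspective. arXiv:2608.00140, 2026.

\bibitem[BS13]{BS13}
N.~Bansal and J.~Spencer. Deterministic discrepancy minimization. \emph{Algorithmica}, 67(4):451--471, 2013.

\bibitem[GFL26]{GFL26}
S.~Guo, E.~X. Fang, and J.~Lu. Vector balancing via directional total variation. arXiv:2609.11189, 2026.

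\bibitem[JSS23]{JSS23}
V.~Jain, A.~Sah, and M.~Sawhney. Spencer's theorem in nearly input-sparsity time. In \emph{SODA}, 2023. arXiv:2206.04549.

\bibitem[KL26]{KL26}
S.~R. Karingula and S.~Lovett. An elementary proof of the Koml\'os conjecture. arXiv:2609.20979, 2026.

\bibitem[LM15]{LM15}
S.~Lovett and R.~Meka. Constructive discrepancy minimization by walking on the edges. \emph{SIAM J. Comput.}, 44(5):1573--1582, 2015. arXiv:1203.5747.

\bibitem[LRR17]{LRR17}
A.~Levy, H.~Ramadas, and T.~Rothvoss. Deterministic discrepancy minimization via the multiplicative weight update method. In \emph{IPCO}, 2017. arXiv:1611.08752.

\bibitem[PV23]{PV23}
L.~Pesenti and A.~Vladu. Discrepancy minimization via regularization. In \emph{SODA}, 2023. arXiv:2211.05509.

\bibitem[Rag88]{Rag88}
P.~Raghavan. Probabilistic construction of deterministic algorithms: approximating packing integer programs. \emph{J. Comput. System Sci.}, 37(2):130--143, 1988.

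\bibitem[RS26]{RS26}
V.~Reis and Z.~Song. Three standard deviations suffice while one does not. arXiv:2609.34471, 2026.

\bibitem[Spe77]{Spe77}
J.~Spencer. Balancing games. \emph{J. Combin. Theory Ser. B}, 23(1):68--74, 1977.

\bibitem[Spe85]{Spe85}
J.~Spencer. Six standard deviations suffice. \emph{Trans. Amer. Math. Soc.}, 289(2):679--706, 1985.

\end{thebibliography}

\end{document}
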